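# Neutrino Masses from a Single Dark Fermion: the Minimal Radiative Inverse Seesaw Majoron Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radiative inverse seesaw models are normally built with at least two dark fermions, because one fermion generates a μ term of rank one. We show that one is enough. Exchange of Z and Higgs bosons across the dark loop raises the rank of the light neutrino mass matrix at two loops, by an amount given by a finite, gauge-independent and strictly positive integral. The resulting Majoron model has five singlet Weyl fermions and two complex singlet scalars, and we prove that this content is minimal among singlet models of its kind. It reproduces all oscillation parameters, for either mass ordering, in closed form. Unlike the six-fermion model, it predicts that the two heavy neutrinos are aligned in flavor, and it bounds their mixing times their mass splitting from below. We give analytic benchmarks compatible with thermal dark matter, direct detection and μ→eγ.

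## I. INTRODUCTION

Neutrino masses and dark matter (DM) both call for fields beyond the Standard Model (SM). The type-I seesaw explains the former, but for large Yukawa couplings its scale is far beyond experimental reach. The inverse seesaw [1] lowers this scale to the TeV range by using pairs of singlets $(\nu^c,N)$. In the basis $(\nu,\nu^c,N)$ the mass matrix is

$$
M_\nu=\begin{pmatrix}0&m_D&0\\ m_D^T&0&M\\ 0&M^T&\mu\end{pmatrix},
\tag{1}
$$

and for $\mu,m_D\ll M$ the light neutrinos have

$$
m_\nu\simeq\Theta\,\mu\,\Theta^T,\qquad \Theta=m_D(M^T)^{-1}.
\tag{2}
$$

The smallness of μ can be explained if it arises from a loop of dark particles, in the spirit of Ref. [2]. Bonilla, Cárcamo Hernández, Díaz Sáez, Kovalenko and Marchant González [3] gave an economical realization. A single global $U(1)_X$ forbids μ at tree level and leaves a residual $\mathcal Z_2$ that stabilizes the DM. Their model has two complex scalars and six fermions: two pairs $(\nu^c,N)$ and two dark fermions.

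The same fermion content appears in Ref. [4], and the three-loop model of Ref. [5] also duplicates its mediators. The reason is spelled out in Ref. [6]: one dark fermion gives a μ of rank one, so Eq. (2) leaves two neutrinos massless. Ref. [7] contains a single dark fermion, with three pairs and hence seven singlet fermions. We know of no earlier demonstration that a model of that type yields both mass splittings.

In this paper we remove one dark fermion from the model of Ref. [3]. We show that the remaining fields account for all oscillation data, that no further field can be removed, and that the smaller model makes predictions which the original does not.

Two known ingredients enter. The first is the Z and Higgs correction to the seesaw formula [8, 9], which matters when the leading term suffers a cancellation [10]. The second is the idea that loops can raise the rank of a mass matrix. This has been realized with a second Higgs doublet [11], with charged-lepton Yukawa couplings [12] and for right-handed neutrino masses [13]. Here the rank is raised by the SM bosons together with the difference between the two heavy masses.

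Section II presents the model, its neutrino masses and the proof of minimality. Sections III and IV treat DM and charged lepton flavor violation, and Section V concludes. The two-loop calculation and the benchmarks are in the appendices. All numbers are evaluations of closed formulas.

## II. THE MODEL

We use left-handed Weyl fields. The new fields are SM singlets, and the charges in Table I are those of Ref. [3]. The vacuum expectation value (vev) of σ breaks $U(1)_X$ to the parity $(-1)^{2X}$, under which only η and Ω are odd.

| Field | $\Phi$ | $\sigma$ | $\eta$ | $L_\alpha$ | $e^c_\alpha$ | $\nu^c_i$ | $N_i$ | $\Omega$ |
|---|---|---|---|---|---|---|---|---|
| $X$ | 0 | −1 | 1/2 | −1 | 1 | 1 | −1 | 1/2 |

*Table I. Charges, with $\alpha=e,\mu,\tau$ and $i=1,2$. There is only one Ω.*

The most general renormalizable mass and Yukawa terms of the new fermions are

$$
-\mathcal L=(y_\nu)_{\alpha i}(L_\alpha\!\cdot\!\Phi)\nu^c_i+M_i\,\nu^c_iN_i+y_i\,N_i\Omega\,\eta+\tfrac12y_\Omega\,\sigma\,\Omega\Omega+\text{h.c.}
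\tag{3}
$$

We have diagonalized $M$. Field rephasings make $M_i$, $y_i$, $y_\Omega$ and the coupling $\mu_4$ below positive. We assume $y_1y_2\neq0$ and $M_1<M_2$.

### Scalar sector

The potential is

$$
\begin{aligned}
V={}&-\mu_\Phi^2|\Phi|^2-\mu_\sigma^2|\sigma|^2+\mu_\eta^2|\eta|^2+\tfrac12\big(\lambda_\Phi|\Phi|^4+\lambda_\sigma|\sigma|^4+\lambda_\eta|\eta|^4\big)\\
&+\lambda_1|\Phi|^2|\sigma|^2+\lambda_2|\Phi|^2|\eta|^2+\lambda_3|\sigma|^2|\eta|^2+\Big(\tfrac{\mu_4}{\sqrt2}\,\sigma\eta^2+\text{h.c.}\Big).
\end{aligned}
\tag{4}
$$

The vevs are $\langle\Phi^0\rangle=v/\sqrt2$, with $v=246$ GeV, and $\langle\sigma\rangle=v_\sigma/\sqrt2$. The CP-even components mix through an angle θ into $h_1$, of mass 125 GeV, and $h_2$. The phase of σ is the Majoron χ. With $\eta=(\eta_R+i\eta_I)/\sqrt2$, the dark masses are

$$
m_{R,I}^2=\mu_\eta^2+\tfrac12(\lambda_2v^2+\lambda_3v_\sigma^2)\pm\mu_4v_\sigma,\qquad m_\Omega=y_\Omega v_\sigma/\sqrt2 .
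\tag{5}
$$

### Neutrino sector

At Euclidean momentum $k^2=x$, the Ω–η loop gives $\mu_{ij}(x)=y_iy_jf(x)$, with

$$
f(x)=\frac{m_\Omega}{32\pi^2}\int_0^1\!dz\,\ln\frac{zm_R^2+(1-z)m_\Omega^2+z(1-z)x}{zm_I^2+(1-z)m_\Omega^2+z(1-z)x}.
\tag{6}
$$

The value $f_0=f(0)$ is the loop function of Ref. [3], up to the normalization of η. Let $\Lambda=m_\Omega+m_I$. Appendix A shows that $f$ is positive and decreasing for $x>-\Lambda^2$, and that

$$
\frac{f_0}{1+x/\Lambda^2}\le f(x)\le f_0\qquad(x\ge0).
\tag{7}
$$

As in Eq. (2), we work at second order in $y_\nu$. We neglect charged-lepton Yukawa couplings inside loops, since $y_\tau^2/16\pi^2<10^{-6}$. Let $\Theta_i$ be the $i$-th column of Θ and define the flavor vectors $u_i=y_i\Theta_i$. At any loop order,

$$
m_\nu=\sum_{i,j}K_{ij}\,u_iu_j^T,
\tag{8}
$$

where $K$ is real, symmetric and independent of $y_\nu$. At one loop all entries of $K$ equal $f_0$, so $K$ has rank one. Appendix A derives Eq. (8) and the two-loop result

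$$
K_{ij}=f_0\Big[1+c_i+c_j-\int d\rho(x)\,g_i(x)g_j(x)+O(\epsilon^2)\Big].
\tag{9}
$$

Here ε is a generic loop factor, the $c_i$ are $O(\epsilon)$ constants, and

$$
g_i=\frac{M_i^2}{x+M_i^2},\qquad
d\rho=\frac{dx}{16\pi^2v^2}\,\frac{f(x)}{f_0}\sum_B\frac{n_B\,m_B^2}{x+m_B^2},\qquad x\ge 0.
\tag{10}
$$

The sum runs over $B=h_1,h_2,Z$, with $n_B=\cos^2\theta,\ \sin^2\theta,\ 3$. The measure $d\rho$ is positive.

The constants $c_i$ contain every other two-loop diagram, and they drop out of the determinant. Indeed,

$$
\det K=K_{11}(K_{11}+K_{22}-2K_{12})-(K_{11}-K_{12})^2 .
$$

The last term is $O(\epsilon^2)$, and the $c_i$ cancel in the first bracket. Hence

$$
\boxed{\;\det K=-f_0^2\,\kappa_0\,[1+O(\epsilon)],\qquad
\kappa_0=\int d\rho\,\frac{x^2(M_2^2-M_1^2)^2}{(x+M_1^2)^2(x+M_2^2)^2}>0.\;}
\tag{11}
$$

Thus **one dark fermion gives mass to two neutrinos** whenever $M_1\neq M_2$ and $y_\nu$ has rank two. The physical reason is simple. The dark loop couples to one combination of the $N_i$, but the flavor direction it feeds, $\sum_ig_i(x)u_i$, rotates with the momentum $x$. The electroweak loop integrates over these directions.

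Using $f\le f_0$ and $1/(x+m_B^2)\le1/x$, we obtain a bound independent of the dark sector:

$$
\kappa_0\le\epsilon_0\Big[\frac{r+1}{r-1}\ln r-2\Big],\qquad r=\frac{M_2^2}{M_1^2},\qquad
\epsilon_0=\frac{\sum_Bn_Bm_B^2}{16\pi^2v^2}.
\tag{12}
$$

For $m_{h_2}\sin\theta\ll m_{h_1}$ one has $\epsilon_0=4.25\times10^{-3}$.

Equation (9) also holds for $n$ pairs. Subtracting the last row and column of $K$ from the others gives

$$
\det K=(-1)^{n-1}f_0^{\,n}\det_{a,b<n}\Big[\int d\rho\,(g_a-g_n)(g_b-g_n)\Big]\,[1+O(\epsilon)].
\tag{13}
$$

For distinct $M_i$ the functions $g_a-g_n$ are linearly independent, so this Gram determinant is positive. With three pairs, one dark fermion therefore makes all three neutrinos massive, still at two loops. From now on $n=2$.

### Oscillation data

One neutrino is massless. Write $m_\nu=m_aV_aV_a^T+m_bV_bV_b^T$, where $m_a\ge m_b$ and $V_{a,b}$ are the corresponding columns of $U_{\rm PMNS}^*$. The fit of Ref. [14] gives $(m_a,m_b)=(50.5,\,8.66)$ meV for normal ordering (NO) and $(50.2,\,49.5)$ meV for inverted ordering (IO). Define

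$$
a_i=\sqrt{K_{ii}}\,y_i\Theta_i,\qquad
\kappa=\sinh^2\beta=\frac{K_{12}^2}{K_{11}K_{22}}-1=\kappa_0[1+O(\epsilon)].
\tag{14}
$$

For any flavor vector $w$, Eq. (8) factorizes as

$$
w^Tm_\nu w=\big[(a_1+e^{\beta}a_2)\cdot w\big]\big[(a_1+e^{-\beta}a_2)\cdot w\big].
$$

The measured matrix factorizes as $(p_+\!\cdot w)(p_-\!\cdot w)$, with $p_\pm=\sqrt{m_a}V_a\pm i\sqrt{m_b}V_b$. Linear factors of a polynomial are unique up to scale and order. The two matrices therefore agree if and only if $a_1+e^{\pm\beta}a_2=e^{\pm\zeta}p_\pm$ for some complex ζ, up to $V_b\to-V_b$. Solving,

$$
\begin{aligned}
a_1&=\kappa^{-1/2}\big[\sqrt{m_a}\,\sinh(\beta-\zeta)\,V_a-i\sqrt{m_b}\,\cosh(\beta-\zeta)\,V_b\big],\\
a_2&=\kappa^{-1/2}\big[\sqrt{m_a}\,\sinh\zeta\;V_a+i\sqrt{m_b}\,\cosh\zeta\;V_b\big].
\end{aligned}
\tag{15}
$$

This is the general solution, of Casas–Ibarra type [15]. It gives $(y_\nu)_{\alpha i}=\sqrt2M_i(\Theta_i)_\alpha/v$ for **any** values of the two masses, the three angles and the Dirac and Majorana phases. Higher loops shift κ and $K_{ii}$ but leave the form of the solution unchanged.

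### Predictions for the heavy neutrinos

Let ψ be the angle between the two mixing vectors, $\cos\psi=|\Theta_1^\dagger\Theta_2|/(|\Theta_1||\Theta_2|)$. Since $|\sinh\zeta|^2+|\cosh\zeta|^2=\cosh(2\,{\rm Re}\,\zeta)\ge1$ and $m_a\ge m_b$, Eq. (15) implies

$$
|a_i|^2\ge\frac{m_b}{\kappa},\qquad |a_1|^2|a_2|^2\sin^2\psi=\frac{m_am_b}{\kappa}.
\tag{16}
$$

The equality is the squared modulus of the determinant of the coefficients in Eq. (15).

At leading order, the $i$-th pseudo-Dirac pair has mass splitting $\Delta M_i=y_i^2f(-M_i^2)$. For $M_i<\Lambda$ this is at least $y_i^2f_0$, because $f$ is decreasing. We conclude that

$$
\boxed{\;\sin\psi\le\sqrt{\kappa\,m_a/m_b},\qquad |\Theta_i|^2\,\Delta M_i\ge m_b/\kappa .\;}
\tag{17}
$$

Both bounds are essentially optimal. At $\zeta=\beta/2$ the first is saturated up to a relative correction of order $\kappa m_a/m_b$. The second is approached for $i=2$ at $\zeta=0$, and for $i=1$ at $\zeta=\beta$, when $M_i\ll\Lambda$.

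The flavor fractions $|(\Theta_i)_\alpha|^2/|\Theta_i|^2$ of the two heavy neutrinos differ by at most $\sin\psi$, the trace distance between the two unit vectors. The two states must therefore decay into $e$, $\mu$ and $\tau$ in nearly the same proportions. Table II combines Eqs. (12) and (17).

| $M_2/M_1$ | max $\kappa_0$ | max $\sin\psi$ (NO / IO) | min $\lvert\Theta_i\rvert^2\Delta M_i$ in eV (NO / IO) |
|---|---|---|---|
| 2 | $1.32\times10^{-3}$ | 0.088 / 0.037 | 6.5 / 37 |
| 3 | $3.17\times10^{-3}$ | 0.14 / 0.057 | 2.7 / 15 |
| 10 | $1.15\times10^{-2}$ | 0.26 / 0.11 | 0.75 / 4.3 |

*Table II. Leading-order predictions for $m_{h_2}\sin\theta\ll m_{h_1}$.*

Neither bound holds with two dark fermions. There one can take μ diagonal, $\Theta_1\propto V_a$ and $\Theta_2\propto V_b$, which gives $\sin\psi=1$ and $|\Theta_2|^2\mu_{22}=m_b$.

The alignment is also the price of the smaller field content. A two-loop mass competes with a one-loop mass only if $u_1$ and $u_2$ partly cancel. In our benchmarks the cancellation is one part in four for NO and one part in ten for IO.

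### Minimality

Consider any renormalizable extension of the SM by gauge-singlet fermions and scalars with the following properties.

1. A singlet vev breaks a global $U(1)_X$ to a $\mathcal Z_2$ subgroup under which the SM fields are even.
2. At tree level three neutrinos are massless, and the mass matrix $\mathcal M$ of the even singlet fermions is invertible.
3. An odd fermion has a Yukawa coupling to an even fermion.

We neglect the electron and muon Yukawa couplings, whose loop effects are suppressed by $y_\mu^2/16\pi^2\simeq2\times10^{-9}$. Then, to all orders in the remaining couplings, **a model that fits the oscillation data has at least five singlet Weyl fermions and two complex singlet scalars.**

First, $y_\nu$ has rank at least two. Otherwise some combination of $L_e$ and $L_\mu$ has no Yukawa coupling at all, and its number is conserved in perturbation theory. Its neutrino is then a massless eigenstate with no τ component. This is excluded, because all $|U_{\tau i}|$ are measured to be nonzero [14].

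Next, let there be $n_+$ even singlet fermions. Property 2 requires $m_D\mathcal M^{-1}m_D^T=0$. The row space $W$ of $m_D$ is thus contained in its own orthogonal complement with respect to the nondegenerate form $\mathcal M^{-1}$. That complement has dimension $n_+-\dim W$, so $n_+\ge2\dim W\ge4$. This agrees with the tree-level counting of Ref. [16]. Property 3 adds a fifth fermion.

Finally, the Yukawa coupling in property 3 needs an odd scalar. This scalar carries $X$ charge, so it is complex, and it has no vev. Property 1 needs a second charged scalar that does have a vev. The model of Table I attains both bounds.

## III. FERMION DARK MATTER

For $m_\Omega<m_I$ the fermion Ω is stable. The DM study of Ref. [3] involves only the lighter of its two dark fermions, so the annihilation and scattering processes considered there are unchanged. For a given dark spectrum, Eq. (15) fits the neutrino data by adjusting $y_\nu$ alone.

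Let $g=m_\Omega/v_\sigma$ and $\varrho=m_{h_2}^2/4m_\Omega^2<1$, and take χ massless. For small θ and heavy η, the leading annihilation channel is the s-wave process $\Omega\Omega\to h_2\chi$ [17]. At threshold, Ω exchange gives the amplitude $-(g^2/m_\Omega)\,\bar v\gamma_5u$, and s-channel χ exchange gives $+\varrho\,(g^2/m_\Omega)\,\bar v\gamma_5u$. The spin-averaged square is $2g^4(1-\varrho)^2$, so

$$
\sigma v=\frac{g^4(1-\varrho)^3}{16\pi m_\Omega^2}.
\tag{18}
$$

Scattering on a nucleon of mass $m_p\ll m_\Omega$ proceeds through $h_{1,2}$ exchange [3, 17]:

$$
\sigma_{\rm SI}=\frac{f_p^2m_p^4}{\pi v^2}\,g^2\sin^2\theta\cos^2\theta\,\Big(\frac1{m_{h_1}^2}-\frac1{m_{h_2}^2}\Big)^2,\qquad f_p\simeq0.3 .
\tag{19}
$$

### Analysis and results

We choose $m_\Omega=500$ GeV, $m_{h_2}=300$ GeV, $v_\sigma=1.2$ TeV, $\theta=0.005$ and $\lambda_2=\lambda_3=0$.

Equation (18) gives $\sigma v=2.1\times10^{-26}\ {\rm cm^3/s}$, close to the thermal value $2.2\times10^{-26}\ {\rm cm^3/s}$ [18]. This is a leading-order estimate that omits p-wave terms. Since $\sigma v\propto v_\sigma^{-4}$, such corrections are absorbed by a small shift of $v_\sigma$. The neutrino sector is unaffected if $m_\Omega$ and $\mu_4v_\sigma$ are held fixed.

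Equation (19) gives $\sigma_{\rm SI}=1.7\times10^{-48}\ {\rm cm^2}$. This is below even the lowest point, $2.2\times10^{-48}\ {\rm cm^2}$, of the LZ limit in Ref. [19].

## IV. CHARGED LEPTON FLAVOR VIOLATION

The heavy neutrinos induce [20]

$$
{\rm BR}(\mu\to e\gamma)=\frac{3\alpha}{2\pi}|D_{e\mu}|^2,\qquad
D=\sum_iG\Big(\frac{M_i^2}{m_W^2}\Big)\Theta_i\Theta_i^\dagger,
\tag{20}
$$

where

$$
G(t)=\frac{t\,(1-6t+3t^2+2t^3-6t^2\ln t)}{4(1-t)^4}
$$

lies between 0 and 1/2. Since $|(\Theta_i)_e(\Theta_i)_\mu|\le|\Theta_i|^2/2$,

$$
{\rm BR}(\mu\to e\gamma)\le\frac{3\alpha}{32\pi}\big(|\Theta_1|^2+|\Theta_2|^2\big)^2 .
\tag{21}
$$

For both benchmarks of Appendix B this is below $6\times10^{-14}$, whatever the mixing angles and phases. The MEG II limit is $1.5\times10^{-13}$ [21].

The alignment also bounds the rate from below. Write $G_i=G(M_i^2/m_W^2)$. The three principal $2\times2$ minors of $D$ are nonnegative, and their sum is

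$$
G_1G_2|\Theta_1|^2|\Theta_2|^2\sin^2\psi\le\tfrac14({\rm tr}D)^2\sin^2\psi .
$$

Equation (17) then gives, for any two distinct flavors,

$$
D_{\alpha\alpha}D_{\beta\beta}-\frac{\kappa\,m_a}{4m_b}({\rm tr}D)^2\le|D_{\alpha\beta}|^2\le D_{\alpha\alpha}D_{\beta\beta}.
\tag{22}
$$

For $M_2\le10M_1$, the coefficient $\kappa m_a/4m_b$ is at most 0.017 for NO and 0.003 for IO. If the heavy neutrinos mix appreciably with both $e$ and $\mu$, the rate of $\mu\to e\gamma$ is therefore nearly fixed by their flavor-conserving mixings. With two dark fermions, $D_{e\mu}$ can instead vanish while $D_{ee}$ and $D_{\mu\mu}$ remain comparable.

## V. CONCLUSIONS

The second dark fermion of the radiative inverse seesaw is unnecessary. Once the two-loop electroweak contribution is included, five singlet fermions and two complex singlet scalars reproduce all oscillation data and provide a thermal DM candidate. No smaller content does so within the class defined in Section II.

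The minimal model needs a partial cancellation between its two mixing vectors. In return it predicts Eqs. (17) and (22). Observing two heavy neutrinos of comparable mass with clearly different flavor compositions would exclude it.

We have computed κ at its leading order. Three-loop terms, including top-quark logarithms, will shift the numbers in Table II. They do not affect the existence of solutions as long as the loop expansion holds.

## APPENDIX A: THE TWO-LOOP MASS MATRIX

**Properties of $f$.** Equation (6) can be written as

$$
f(x)=\frac{m_\Omega}{32\pi^2}\int_{m_I^2}^{m_R^2}\!ds\int_0^1\!\frac{z\,dz}{zs+(1-z)m_\Omega^2+z(1-z)x}.
$$

The Cauchy–Schwarz inequality gives

$$
zs+(1-z)m_\Omega^2\ge z(1-z)(\sqrt s+m_\Omega)^2\ge z(1-z)\Lambda^2 .
$$

The integrand is therefore positive and decreasing in $x$ for $x>-\Lambda^2$. For $x\ge0$, its ratio to its value at $x=0$ is at least $1/(1+x/\Lambda^2)$. This proves Eq. (7).

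**Flavor structure.** The matrix $m_\nu$ is the zero-momentum amplitude for two light neutrinos, with the heavy fields integrated out. Each diagram has an open fermion line joining $\nu_\alpha$ to $\nu_\beta$. Lepton number is conserved along this line except at the $y_i$ vertices, so the line contains at least two of them. We call the segment between an external neutrino and the nearest such vertex an *arm*.

At second order in $y_\nu$, each arm contains exactly one $y_\nu$. Because $M$ is diagonal, an arm carries a single index $i$ and is proportional to $(u_i)_\alpha$. The remaining couplings in Eqs. (3) and (4) are real, and there is no absorptive part at zero momentum. This proves Eq. (8).

An arm with no boson or counterterm attached carries zero momentum and equals $\sum_i(u_i)_\alpha$. A diagram with such an arm contributes to $K_{ij}$ a term that depends on only one of the two indices. All these diagrams are contained in the $1+c_i+c_j$ of Eq. (9). They include the two-loop diagrams with a counterterm insertion, since those can dress at most one arm.

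**Diagrams with both arms dressed.** Remove the open line. The rest of the diagram splits into connected pieces. A piece with $p$ ends on the line and $l$ internal loops adds $p-1+l$ loops. Pieces with $p=1$ are tadpoles and only fix the vevs. Every other piece adds at least $p/2$ loops.

If both arms are dressed there are at least four ends: two η lines and one boson on each arm. At two loops there must then be exactly two pieces, each a single propagator. The $\mathcal Z_2$ parity joins the two η ends to each other, so the other propagator runs from one arm to the other. It is neutral, because each arm begins and ends on a neutral fermion and has no other attachment. It must be $h_1$, $h_2$, the Goldstone boson $G^0$ or $Z$. The Majoron does not couple to the arms.

**Evaluation.** Normalize the chirality-flipping propagator of a Majorana fermion of mass $m$ as $m/(x+m^2)$. At first order in μ, the $\nu^c\nu^c$ propagator is

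$$
S_{ij}(x)=-\frac{M_i\,\mu_{ij}(x)\,M_j}{(x+M_i^2)(x+M_j^2)}.
$$

Define

$$
T(x)=-m_DS(x)m_D^T=f(x)\sum_{i,j}g_ig_j\,u_iu_j^T .
$$

The one-loop mass matrix is $T(0)$. The neutral Higgs components couple to $\nu\nu^c$ through $(m_D/v)(h_1\cos\theta+h_2\sin\theta+iG^0)$, and the Z couples to ν with strength $m_Z/v$. In the $R_\xi$ gauge the exchanges give

$$
\delta m_{\rm scalar}=\frac1{v^2}\int\!\frac{d^4k}{(2\pi)^4}\,T(x)\Big[\frac{\cos^2\theta}{x+m_{h_1}^2}+\frac{\sin^2\theta}{x+m_{h_2}^2}-\frac1{x+\xi m_Z^2}\Big],
$$

$$
\delta m_Z=-\frac{m_Z^2}{v^2}\int\!\frac{d^4k}{(2\pi)^4}\,\frac{T(x)}x\Big[\frac3{x+m_Z^2}+\frac\xi{x+\xi m_Z^2}\Big].
$$

Insert $d^4k/(2\pi)^4=x\,dx/16\pi^2$ and $x/(x+m^2)=1-m^2/(x+m^2)$. The constant terms cancel, and so do the ξ-dependent terms. The sum is

$$
\delta m=-\frac1{16\pi^2v^2}\int_0^\infty\!dx\;T(x)\sum_B\frac{n_Bm_B^2}{x+m_B^2}.
$$

This converges at both ends and is the integral term of Eq. (9). As a check, for constant μ and $\theta=0$ it reduces to Eq. (18) of Ref. [9], expanded to first order in μ.

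## APPENDIX B: BENCHMARKS

Put $a=M_1^2$ and $b=M_2^2$. Partial fractions give

$$
J(c)\equiv\int_0^\infty\!dx\,\frac{(g_1-g_2)^2}{x+c}=P(a,c)+P(b,c)-\frac{2ab}{b-a}\big[I(a,c)-I(b,c)\big],
$$

where

$$
I(a,c)=\frac{\ln(a/c)}{a-c},\qquad P(a,c)=\frac{a^2\,[\ln(a/c)-1+c/a]}{(a-c)^2}.
$$

Equation (7) then brackets $\kappa_0$:

$$
\sum_B\frac{n_Bm_B^2\,\Lambda^2}{\Lambda^2-m_B^2}\big[J(m_B^2)-J(\Lambda^2)\big]\le16\pi^2v^2\kappa_0\le\sum_Bn_Bm_B^2\,J(m_B^2).
$$

We use the parameters of Section III together with $M_1=400$ GeV, $M_2=4$ TeV, $m_I=20$ TeV and $m_R-m_I=10$ GeV. These correspond to $\mu_4=167$ GeV and $f_0=1.58$ MeV.

With $m_Z=91.19$ GeV we find $J(m_{h_1}^2)=2.625$, $J(m_Z^2)=2.656$ and $J(\Lambda^2)=0.031$. The $h_2$ term is negligible. Thus $0.0110<\kappa_0<0.0113$, and we take $\kappa=0.0111$ and $K_{ii}=f_0$.

For $\zeta=0$ and $y_1=y_2=y$, Eq. (15) becomes

$$
\Theta_1=\frac{\sqrt{m_a}\,V_a-i\sqrt{m_b(1+\kappa)/\kappa}\;V_b}{y\sqrt{f_0}},\qquad
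\Theta_2=\frac{i\sqrt{m_b/\kappa}\;V_b}{y\sqrt{f_0}}.
$$

These vectors reproduce the oscillation data by construction. Table III lists the resulting quantities.

| | $y$ | $y^2f_0$ | $\lvert\Theta_1\rvert^2$ | $\lvert\Theta_2\rvert^2$ | column norms of $y_\nu$ | $\sin\psi$ | bound (21) |
|---|---|---|---|---|---|---|---|
| NO | 0.25 | 99 keV | $8.5\times10^{-6}$ | $7.9\times10^{-6}$ | 0.0067, 0.065 | 0.25 | $5.9\times10^{-14}$ |
| IO | 0.60 | 568 keV | $8.0\times10^{-6}$ | $7.9\times10^{-6}$ | 0.0065, 0.064 | 0.10 | $5.5\times10^{-14}$ |

*Table III. Benchmarks with a single dark fermion.*

## References

[1] R. N. Mohapatra and J. W. F. Valle, Phys. Rev. D 34 (1986) 1642.

[2] E. Ma, Phys. Rev. D 73 (2006) 077301; arXiv:0904.4450.

[3] C. Bonilla, A. E. Cárcamo Hernández, B. Díaz Sáez, S. Kovalenko and J. Marchant González, arXiv:2306.08453.

[4] S. Mandal, N. Rojas, R. Srivastava and J. W. F. Valle, arXiv:1907.07728.

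[5] A. Abada, N. Bernal, A. E. Cárcamo Hernández, S. Kovalenko and T. B. de Melo, arXiv:2312.14105.

[6] D. T. Huong, N. T. Duy and P. V. Dong, arXiv:2606.16686.

[7] A. Ahriche, S. M. Boucenna and S. Nasri, arXiv:1601.04336.

[8] A. Pilaftsis, Z. Phys. C 55 (1992) 275; W. Grimus and L. Lavoura, hep-ph/0207229.

[9] P. S. B. Dev and A. Pilaftsis, arXiv:1209.4051.

[10] D. Aristizabal Sierra and C. E. Yaguna, arXiv:1106.3587; J. López-Pavón, E. Molinaro and S. T. Petcov, arXiv:1506.05296.

[11] W. Grimus and H. Neufeld, Nucl. Phys. B 325 (1989) 18.

[12] K. S. Babu and E. Ma, Phys. Rev. Lett. 61 (1988) 674; S. Davidson, G. Isidori and A. Strumia, hep-ph/0611389.

[13] A. Ibarra, P. Strobl and T. Toma, arXiv:1802.09997.

[14] P. F. de Salas et al., arXiv:2006.11237.

[15] J. A. Casas and A. Ibarra, hep-ph/0103065.

[16] A. Abada and M. Lucente, arXiv:1401.1507.

[17] C. Garcia-Cely, A. Ibarra and E. Molinaro, arXiv:1310.6256; arXiv:1312.3578.

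[18] G. Steigman, B. Dasgupta and J. F. Beacom, arXiv:1204.3622.

[19] LZ Collaboration, arXiv:2410.17036.

[20] A. Ilakovac and A. Pilaftsis, hep-ph/9403398.

[21] MEG II Collaboration, arXiv:2504.15711.
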